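\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newcommand{\w}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Eq}{\mathrm{Eq}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Permutation Complexity of Morphic Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The shifts of an aperiodic word, compared lexicographically, define an infinite permutation. We determine its complexity for every aperiodic uniformly recurrent morphic word over any ordered alphabet, and hence for every aperiodic fixed point of a primitive morphism. The complexity is piecewise affine, with breakpoints and jumps given by finitely many computable linear recurrence sequences. For $q$-automatic words the complexity is $q$-synchronized if the word is binary or uniformly recurrent, but not in general. We also compute it for the binary Thue-Morse word in every even base, and prove a conjecture of Borchert and Rampersad.

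\medskip
\noindent\textbf{Keywords:} infinite permutation, permutation complexity, morphic word, automatic word, Thue-Morse word
\end{abstract}

\section{Introduction}

Infinite permutations were introduced by Fon-Der-Flaass and Frid \cite{FF}, and those arising from words by Makarov \cite{Mak06}. The shifts of an aperiodic word $\w$ are pairwise distinct, so the lexicographic order ranks them. The permutation complexity $\tau_\w(n)$ counts the different ways in which $n$ consecutive shifts are ranked. Makarov showed that $\tau_\w(n)=n$ for Sturmian words \cite{Mak09}. For the Thue-Morse word $T$, Widmer \cite{Wid} proved that
\begin{equation}\label{TM}
\tau_T(2^a+b)=2(2^{a+1}+b-2)\qquad(0<b\le 2^a,\ 2^a+b\ge6),
\end{equation}
and asked about the permutations of other fixed points of morphisms.

Exact results are known for the period doubling word \cite{Mak10} and for some images under the letter doubling map \cite{Wid2}. Valyuzhenich \cite{Val} extended (\ref{TM}) to a class of uniform binary morphisms which are \emph{marked}, meaning that the two images begin with different letters and end with different letters. Borchert and Rampersad \cite{BR} treated images of Sturmian words under marked binary morphisms. They conjectured that their result holds without that hypothesis, and pointed out the difficulty of removing it there and in \cite{Val}. For $q$-automatic words, Charlier, Rampersad and Shallit \cite{CRS} showed that $\tau_\w$ is $q$-regular.

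Our main result, Theorem \ref{main}, needs no condition on the shape of the morphism, the size of the alphabet or its order. For every aperiodic uniformly recurrent morphic word and all large $n$,
\begin{equation}\label{formula}
\tau_\w(n+1)-\tau_\w(n)=\sum_{k\ge0}\Bigl(\sum_{r=1}^{R}[\alpha_r(k)\le n\le\beta_r(k)]+\sum_{s=1}^{S}\mu_s(k)\,[n=\gamma_s(k)]\Bigr),
\end{equation}
where $\alpha_r,\beta_r,\gamma_s,\mu_s$ are computable linear recurrence sequences, and a bracket is $1$ if its content is true and $0$ otherwise. For $T$ the right side is $2+\sum_k 2^k[n=2^k]$. For a uniform morphism, (\ref{formula}) sums to a finite list of formulas of the same kind as (\ref{TM}).

We then ask what survives without recurrence. The permutation complexity of every aperiodic binary $q$-automatic word is $q$-synchronized, which is stronger than $q$-regular. This fails over three letters.

The models for these statements are the descriptions of factor complexity by Cassaigne \cite{Cas} and Klouda \cite{Klo}, and the synchronization theorem of Go\v{c}, Schaeffer and Shallit \cite{GSS}. The idea of counting first occurrences is taken from \cite{CRS,GSS}. Those results rest on the boundedness of the first difference of the factor complexity, whose analogue for permutations fails already for $T$.

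Section \ref{general} contains results on general words. Section \ref{LR} locates the first occurrences of subpermutations, and Section \ref{equality} shows that an automaton can test equality of factors. The two are combined in Section \ref{mainsec} to prove (\ref{formula}). Automatic words are studied in Section \ref{automatic}. Section \ref{explicit} proves the conjecture of \cite{BR} and extends (\ref{TM}) to all even bases.

\subsection{Words}

Alphabets are finite and linearly ordered. For $\w=\w_0\w_1\cdots$ we write $\w[i]=\w_i\w_{i+1}\cdots$ and $\w[i,j)=\w_i\cdots\w_{j-1}$. The number of factors of length $n$ is $\rho_\w(n)$. A word is \emph{aperiodic} if it is not eventually periodic, and \emph{uniformly recurrent} if each factor occurs in all sufficiently long factors. A factor $w$ of a binary word is \emph{right special} if $w0$ and $w1$ are factors. We use the theorem of Fine and Wilf: a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.

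A word is \emph{morphic} if it is the image under a letter-to-letter map, or \emph{coding}, of a word generated by iterating a morphism. It is \emph{$q$-automatic} if all images of letters under that morphism can be taken of length $q$. A morphism is \emph{primitive} if some power sends each letter to a word containing all letters. Fixed points of primitive morphisms are uniformly recurrent.

\begin{theorem}[\cite{Dur13,DHS}]\label{linrec}
An aperiodic uniformly recurrent morphic word is a coding of a fixed point of a primitive morphism. Moreover, there is an integer $K$ such that for each non-empty factor $u$:
\begin{itemize}
\item[(R1)] every factor of length $K|u|$ contains $u$;
\item[(R2)] distinct occurrences of $u$ start at least $|u|/K$ apart.
\end{itemize}
\end{theorem}

A function $f:\N\to\N$ is \emph{$q$-synchronized} if a finite automaton, reading $n$ and $m$ in base $q$ in parallel, decides whether $m=f(n)$. A relation that is first-order definable from addition, the letters of a $q$-automatic word and other relations recognized in base $q$ is itself recognized in base $q$, effectively \cite{BHMV}.

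\subsection{Permutations on words}

Let $\w$ be aperiodic, and write $i\prec j$ if $\w[i]<\w[j]$ lexicographically. The \emph{subpermutation} $\pi_\w[i,i+n]$, of length $n+1$, is the permutation describing $\prec$ on $i,\dots,i+n$. Then $\tau_\w(n)$ is the number of subpermutations of length $n$.

It helps to remember the letters as well. For an aperiodic word $y$, its \emph{labelled subpermutation of order $n$} is
$$W_n(y)=\bigl(y[0,n),\ \pi_y[0,n]\bigr).$$
Write $i\sim_n j$ if $W_n(\w[i])=W_n(\w[j])$, and let $\sigma_\w(n)$ be the number of classes of $\sim_n$. Clearly $\tau_\w(n+1)\le\sigma_\w(n)$. In a binary word $\w_i=0$ if and only if $i\prec i+1$ \cite{Mak06}, so
\begin{equation}\label{binary}
\tau_\w(n+1)=\sigma_\w(n)\qquad\text{for binary }\w.
\end{equation}
The subscript $\w$ is dropped when no confusion is possible.

\section{General Results on Subpermutations}\label{general}

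We first determine when two occurrences of a word carry different subpermutations. Let $u$ be a finite word and let $y,y'$ be aperiodic infinite words. For $1\le p\le|u|$, let $o_p(u)$ be the length of the longest common suffix of $u$ and $u[0,|u|-p)$. We call it the \emph{overlap} of $p$. Call $p$ \emph{critical} for $(u,y,y')$ if $v^\infty$ lies between $y$ and $y'$, where $v$ is the suffix of $u$ of length $p$. Let $a(u,y,y')$ be the largest overlap of a critical $p$, or $-1$ if no $p$ is critical.

\begin{lemma}\label{slide}
\begin{itemize}
\item[(a)] Positions $s<t\le|u|$ are ordered differently in $uy$ and in $uy'$ if and only if $p=t-s$ is critical and $t\ge|u|-o_p(u)$.
\item[(b)] If $y_0\ne y'_0$, then $W_n(uy)=W_n(uy')$ if and only if $n<|u|-a(u,y,y')$.
\end{itemize}
\end{lemma}
\begin{proof}
The inequality $t\ge|u|-o_p(u)$ says that $u[s,|u|-p)=u[t,|u|)$. If it fails, the comparison is decided inside $u$. If it holds, the comparison in $uy$ is that of $vy$ with $y$. Now $vy<y$ implies $v^{k+1}y<v^ky$ for all $k$, hence $v^\infty<y$, and likewise for $>$. This proves (a), and (b) follows.
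\end{proof}

Widmer \cite{Wid} bounded $\tau_T(n)$ by $\rho_T(2n-1)$ using the absence of overlaps in $T$. Up to a factor $2$, such a bound holds for all words.

\begin{proposition}\label{bound}
Every aperiodic word satisfies $\tau(n+1)\le\sigma(n)\le2\rho(2n)$.
\end{proposition}
\begin{proof}
Fix a factor $uu'$ with $|u|=|u'|=n$. By Lemma \ref{slide}, the labelled subpermutation at an occurrence $i$ of $uu'$ is determined by the comparisons of $\w[i+n]$ with the words $v^\infty$, for $v$ a non-empty suffix of $u$. Such a comparison is decided by $u'$ unless $v^\infty$ begins with $u'$. Suppose that $v^\infty$ and $v'^\infty$ both begin with $u'$, and that $|v|\le|v'|$. Then $vu'$ is a suffix of $v'u'$, so it has periods $|v|$ and $|v'|$. Its length is at least $|v|+|v'|$, so $v^\infty=v'^\infty$. Thus at most one comparison is undecided.
\end{proof}

In particular, linear factor complexity implies linear permutation complexity.

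\begin{corollary}\label{growth}
If $\w$ is aperiodic and generated by any binary morphism, then $\tau_\w(n)=\Theta(\rho_\w(n))$.
\end{corollary}
\begin{proof}
We have $\rho(n)\le\tau(n+1)\le2\rho(2n)$. By Pansiot's theorem \cite{Pan}, $\rho(n)$ has the order of $n$, $n\log\log n$, $n\log n$ or $n^2$.
\end{proof}

Over larger alphabets (\ref{binary}) can fail. The next lemma restores it for uniformly recurrent words. The idea of reading letters from descents appears in Elizalde's work on shifts \cite{Eli}.

\begin{lemma}\label{merge}
Let $\w$ be aperiodic and uniformly recurrent. Then some coding $\w'$ of $\w$ is aperiodic and satisfies $\tau_\w(n+1)=\sigma_{\w'}(n)$ for all large $n$.
\end{lemma}
\begin{proof}
Assume that all letters occur. Call consecutive letters $c<c'$ \emph{mergeable} if $\w_s=c$ and $\w_t=c'$ always imply $s+1\prec t+1$. Identify two such letters to get a word $\w'$. Whenever $\w'_s=\w'_t$, we have $s\prec t$ if and only if $s+1\prec t+1$.

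If $\w'$ had eventual period $p$, then $\w[s],\w[s+p],\w[s+2p],\dots$ would be monotone for all large $s$. The first letters of these shifts would be eventually constant, and $\w$ would be eventually periodic. So $\w'$ is aperiodic. Looking at the first mismatch of $\w'[s]$ and $\w'[t]$ shows that $\w'$ defines the same order $\prec$.

Repeat until no two letters of $\w'$ are mergeable. For consecutive letters $c<c'$ there are then $s,t$ with $\w'_s=c$, $\w'_t=c'$ and $t+1\prec s+1$. A finite factor certifies this, so for large $n$ every interval $[i,i+n)$ contains such a pair for all consecutive $c<c'$. List the interval as $s_1\prec\dots\prec s_n$. The letters $\w'_{s_r}$ increase weakly and run through the whole alphabet. They change from $s_r$ to $s_{r+1}$ exactly when $s_{r+1}+1\prec s_r+1$. Hence $\pi_\w[i,i+n]$ determines $\w'[i,i+n)$.
\end{proof}

\section{First Occurrences of Subpermutations}\label{LR}

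In this section $\w$ satisfies (R1) and (R2), and implied constants depend only on $K$. For $i\ge1$ put
$$\lambda(i)=\max\{n:\ i\sim_n j\text{ for some }j<i\}.$$
Counting each class of $\sim_n$ at its least element gives
\begin{equation}\label{count}
\sigma(n)=1+\#\{i\ge1:\lambda(i)<n\}.
\end{equation}

\begin{lemma}\label{size}
There is $\varepsilon>0$ such that $\varepsilon i\le\lambda(i)\le Ki$ for all large $i$.
\end{lemma}
\begin{proof}
By (R2), shifts at distance $p$ agree on at most $Kp$ initial letters. This gives the upper bound. It also shows that, for $n\ge1$, $W_n(\w[i])$ is determined by $\w[i,i+(K+2)n)$. By (R1) this factor occurs at a position less than $K(K+2)n$. So $\lambda(i)\ge n$ whenever $i\ge K(K+2)n$.
\end{proof}

Call a function \emph{simple} on an interval of integers if it is constant there, or decreases by exactly $1$ at each step. If each of $O(1)$ functions is defined on an interval made of $O(1)$ simple pieces, then their maximum and their minimum also have $O(1)$ simple pieces. To see this, cut at all endpoints and crossings.

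\begin{proposition}\label{pieces}
For every $N\ge1$, the interval $[N,2N]$ splits into $O(1)$ intervals on which $\lambda$ is simple.
\end{proposition}
\begin{proof}
We may assume that $N$ is large. Put $m=\lfloor\varepsilon N/2\rfloor$, so that $\lambda\ge2m$ on $[N,2N]$. It suffices to treat a subinterval $J$ with at most $m$ elements. Let $c=\max J$. For $1\le\delta\le i$ let $\lambda_\delta(i)=\max\{n:i\sim_n i-\delta\}$, and put
$$J_\delta=\{i\in J:\ i\ge\delta,\ \lambda_\delta(i)\ge2m\}.$$
On $J$, the function $\lambda$ is the maximum of the restrictions of the $\lambda_\delta$ to the $J_\delta$. If $J_\delta\neq\emptyset$, then $\w[c,c+m)$ also occurs at $c-\delta$. By (R2) this happens for $O(1)$ values of $\delta$. It remains to show that each $J_\delta$ is an interval on which $\lambda_\delta$ has $O(1)$ simple pieces.

Let $i_0=\min J_\delta$, and let $e\ge i_0$ be least with $\w_e\ne\w_{e-\delta}$. Then $2m\le e-i_0\le2KN$. Criticality will refer to $(\w[i_0,e),\w[e],\w[e-\delta])$, and $o_p=o_p(\w[i_0,e))$. For $i_0\le i\le c$ and $p\le e-i$ we have $o_p(\w[i,e))=\min(o_p,e-i-p)$. So Lemma \ref{slide}(b) gives
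\begin{equation}\label{minmax}
\lambda_\delta(i)+1=\min\Bigl(e-i+1,\ \min_{p\text{ critical}}\max(p,\ e-i-o_p)\Bigr),
\end{equation}
where the terms with $p>e-i$ have no effect. The right side is non-increasing in $i$, so $J_\delta$ is an interval. Each term has at most two simple pieces. We show that $O(1)$ terms suffice on $J_\delta$.

On $J_\delta$ all terms exceed $2m$, so a term with $p\le m$ equals $e-i-o_p$. Among these only one with largest $o_p$ is needed.

Now let $p>m$ be critical, and put $l=\lfloor m/2K\rfloor$ and $f=\w[e-p,e-p+l)$. Suppose that $o_p<l$ and that $f$ is a prefix of neither $\w[e]$ nor $\w[e-\delta]$. Then every infinite word beginning with $f$ lies between $\w[e]$ and $\w[e-\delta]$. By (R1), the word $\w[e-p-o_p,e-p+l)$ occurs inside $\w[e-m,e)$. In that occurrence $f$ starts at a position $e-p'$ with $l\le p'\le m$. Then $p'$ is critical and $o_{p'}\ge o_p$, so the term of $p$ is not needed.

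For every remaining $p>m$, either an occurrence of $\w[e-l,e)$ ends at $e-p$, or an occurrence of $\w[e,e+l)$ or of $\w[e-\delta,e-\delta+l)$ starts there. Since $p\le2KN$ and $l=\Theta(N)$, (R2) leaves $O(1)$ such $p$.
\end{proof}

\section{Equality of Factors}\label{equality}

Let $\w$ be aperiodic, uniformly recurrent and morphic. We write positions in a numeration system of Dumont-Thomas type \cite{DT}. Under a Pisot hypothesis, automata can add in such systems \cite{CCDO}. We make no such hypothesis and never use addition. Instead we use Durand's return words.

\begin{theorem}[\cite{Dur98,Dur13}]\label{return}
There are a primitive morphism $\theta$ with all $|\theta(c)|\ge2$, a fixed point $x$ of $\theta$, and a non-erasing morphism $h$ with $\w=h(x)$, such that the following holds for both $(y,g)=(\w,h)$ and $(y,g)=(x,\theta)$. The map $g$ is injective on letters, and some non-empty prefix $u_y$ of $y$ occurs in $y$ exactly at the cut points $c_y(m)=|g(x[0,m))|$, $m\ge0$.
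\end{theorem}

This is a form of Durand's theorem that $\w$ has finitely many derived words. A derived word codes the factorization of a word at the occurrences of a prefix, and a derived word of a derived word is again one. So some derived word $x$ is its own derived word for arbitrarily long prefixes. The maps $h$ and $\theta$ send letters to the corresponding return words. For a long prefix these return words are long and contain every letter.

These data can be computed from a primitive morphism and a coding that generate $\w$. Indeed, one enumerates all candidates. The equality $\w=h(x)$ is decidable \cite{Dur12}, and the other conditions involve only factors of $x$ of bounded length.

A position $i$ of $y\in\{\w,x\}$ has a \emph{parent} $P(i)=m$, a position of $x$ defined by $c_y(m)\le i<c_y(m+1)$. Its \emph{digit} is $(x_m,\,i-c_y(m))$. The \emph{representation} of $i$ is the sequence of digits of $i,P(i),P^2(i),\dots$. It is eventually constant, equal to $(x_0,0)$, and we treat this digit as padding. Tuples are written in parallel, and a relation is \emph{regular} if a finite automaton recognizes its representations. Regular relations are effectively closed under first-order definitions \cite{KN}.

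The valid representations form a regular set, since adjacent digits $(c,r),(c',r')$ are constrained only by $c=\theta(c')_{r'}$. The letter $y_i$ and the property of being a cut point are read from the first digit. The parent is obtained by deleting that digit. The order $<$ is read from the last digit at which two representations differ. So all of these are regular, and so is the successor relation.

\begin{proposition}\label{eq}
The relation $\Eq_\w(i,i',j,j')$, meaning that $i\le i'$, $j\le j'$ and $\w[i,i')=\w[j,j')$, is effectively regular.
\end{proposition}
\begin{proof}
Let $(y,g)$ be either pair in Theorem \ref{return}, and put $C=|u_y|+\max_c|g(c)|$. Consider tuples $I=(i,i',j,j')$ with $i\le i'$ and $j\le j'$. Call $I$ \emph{short} if $\min(i'-i,j'-j)<C$. On short tuples $\Eq_y$ is definable from letters and successor. For the other tuples let
$$f(i)=\min\{m:c_y(m)\ge i\},\qquad f'(i')=P(i'-|u_y|),\qquad F(I)=(f(i),f'(i'),f(j),f'(j')).$$
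The first and last occurrences of $u_y$ in $y[i,i')$ start at $c_y(f(i))$ and $c_y(f'(i'))$. Let $G(I)$ be the condition
$$y[i,c_y(f(i)))=y[j,c_y(f(j)))\quad\text{and}\quad y[c_y(f'(i')),i')=y[c_y(f'(j')),j').$$
These words have length less than $C$, so $G$ is regular, as is the graph of $F$. Equal factors have the same occurrences of $u_y$, and $g$ is injective on letters. Therefore
$$\Eq_y(I)\iff G(I)\text{ and }\Eq_x(F(I)).$$
Applying this once with $y=\w$ reduces the problem to $y=x$.

Let $P$ act coordinatewise. The difference $F(I)-P(I)$ is bounded, and $|P(s)-P(t)|\le|s-t|/2+1$. By induction, $F^t(I)-P^t(I)$ is bounded independently of $t$ and $I$, as long as it is defined. Hence $\Eq_x(I)$ holds if and only if there are vectors $e_0=0,e_1,\dots,e_k$, from a fixed finite set, for which the tuples $I_t=P^t(I)+e_t$ satisfy:
\begin{itemize}
\item for $t<k$, the tuple $I_t$ is not short, $G(I_t)$ holds, and $F(I_t)=I_{t+1}$;
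\item the tuple $I_k$ is short and $\Eq_x(I_k)$ holds.
\end{itemize}
The second coordinate of $I_t$ is at most $P^t(i')$, so $k$ is at most the length of the representation. Given $e_t$ and $e_{t+1}$, condition number $t$ is a regular condition on the representation of $I$ with its first $t$ digits deleted. An automaton guesses the $e_t$ and starts the appropriate checking automaton at each digit. It needs to remember only the set of current states of the checking automata.
\end{proof}

\begin{corollary}\label{Ereg}
The order $\prec$ and the graph of $E(i)=i+\lambda(i)$ are effectively regular.
\end{corollary}
\begin{proof}
We have $s\prec t$ if and only if $\Eq_\w(s,s',t,t')$ and $\w_{s'}<\w_{t'}$ for some $s',t'$. By Lemma \ref{slide}(a), only comparisons with the last position matter in a labelled subpermutation. So $E(i)$ is the largest $i'$ for which there are $j<i$ and $j'$ with $\Eq_\w(i,i',j,j')$ and
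$$\forall s\le i'\ \ \forall t\quad \Eq_\w(i,s,j,t)\Rightarrow(s\prec i'\Leftrightarrow t\prec j').\qedhere$$
\end{proof}

\section{Permutation Complexity of Uniformly Recurrent Morphic Words}\label{mainsec}

The pieces of $\lambda$ are few by Section \ref{LR} and regular by Section \ref{equality}. Together these facts give the formula.

\begin{theorem}\label{main}
Let $\w$ be an aperiodic uniformly recurrent morphic word over any ordered alphabet. There are an integer $n_0$ and finitely many integer sequences $\alpha_r,\beta_r,\gamma_s,\mu_s$ such that (\ref{formula}) holds for all $n\ge n_0$. These sequences satisfy a common linear recurrence with integer coefficients. For some $\Lambda>1$, all of $\alpha_r(k),\beta_r(k),\gamma_s(k)$ are $\Theta(\Lambda^k)$, so the number of non-zero terms in (\ref{formula}) is bounded.

The sequences, $n_0$ and the values $\tau_\w(n)$ for $n\le n_0$ can be computed from a primitive morphism and a coding that generate $\w$.
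\end{theorem}
\begin{proof}
Replace $\w$ by the word of Lemma \ref{merge}, which is again uniformly recurrent and morphic. By (\ref{count}), for large $n$,
\begin{equation}\label{diff}
\tau(n+1)-\tau(n)=\#\{i\ge1:\lambda(i)+1=n\}.
\end{equation}

Let $B$ consist of $1$ and of those $i\ge2$ for which $\lambda$ is not simple on $\{i-1,i,i+1\}$. Simplicity there means that the two increments of $E$ are both $0$ or both $1$. So $B$ is regular by Corollary \ref{Ereg}. It is infinite by Lemma \ref{size}, and $|B\cap[N,2N]|=O(1)$ by Proposition \ref{pieces}.

Split the positive integers into \emph{pieces} $[i,i^*]$, where $i$ and $i^*+1$ are consecutive elements of $B$. Then $\lambda$ is simple on each piece. Call a piece \emph{falling} if $E(i)=E(i^*)$, and \emph{level} otherwise. Put
$$\alpha=E(i^*)-i^*+1,\qquad \beta=\gamma=E(i)-i+1,\qquad \mu=i^*-i+1.$$
A falling piece contributes $[\alpha\le n\le\beta]$ to (\ref{diff}). A level piece contributes $\mu\,[n=\gamma]$.

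For each of the two kinds of pieces, the tuples $(i,i^*,E(i),E(i^*))$ form a regular set. For large $i$ we have $\varepsilon i^*\le\lambda(i^*)\le\lambda(i)\le Ki$, so all four entries, and also $\alpha$ and $\beta$, are $\Theta(i)$. Let $M$ be the incidence matrix of $\theta$ and $\Lambda_0$ its Perron eigenvalue. A position whose unpadded representation has length $\ell\ge2$ lies between $|h\theta^{\ell-2}(x_0)|$ and $|h\theta^{\ell-1}(x_0)|$, so it is $\Theta(\Lambda_0^\ell)$. Thus our two regular sets contain boundedly many unpadded words of each length.

Such a regular language is, effectively, a disjoint union of a finite set and finitely many sets $\{uv^kw:k\ge0\}$ \cite{PS,Sha}. (In a trim deterministic automaton for it, an accepting path meets at most one cycle.) After subdividing, we may assume that every $u$ is non-empty and that all the words $v$ have the same length $L$.

A digit $(c,r)$ in place $t\ge1$ adds $|h\theta^{t-1}(\theta(c)[0,r))|$ to the position represented, and the digit in place $0$ adds its offset $r$. So each coordinate of the tuple represented by $uv^kw$ has the form
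$$c_0+\mathbf h\Bigl(\sum_{t<k}M^{Lt}\mathbf v+M^{Lk}\mathbf w\Bigr),$$
with an integer $c_0$, a row vector $\mathbf h$ and column vectors $\mathbf v,\mathbf w$ independent of $k$. This sequence satisfies the recurrence with characteristic polynomial $(X-1)\det(X-M^L)$. The same is then true of $\alpha,\beta,\gamma,\mu$ along each family. The finitely many pieces outside the families do not affect (\ref{diff}) for large $n$. This proves (\ref{formula}), with $\Lambda=\Lambda_0^L$.

It remains to check effectivity of the first step and of the initial values. Mergeability of two letters is a first-order sentence in regular relations, so it is decidable. The factor sets and a constant $K$ are computable \cite{Dur13}. This gives the threshold in Lemma \ref{merge}. It also gives any individual value of $\tau$, as in the proof of Lemma \ref{size}.
\end{proof}

For uniform morphisms we obtain formulas of exactly the type (\ref{TM}).

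\begin{corollary}\label{uniform}
Let $\w$ be aperiodic, uniformly recurrent and $q$-automatic. There are a power $Q$ of $q$ and finitely many rational numbers $A_r,A'_r,a_r,b_r,c_r$ with the following property. For all large $k$, the points $A_rQ^k+A'_r$ divide $[Q^k,Q^{k+1})$ into consecutive intervals, and on the $r$-th of these
$$\tau_\w(n)=a_rn+b_rQ^k+c_r.$$
\end{corollary}
\begin{proof}
Run the preceding proof in base $q$, where $\Eq_\w$ is regular by \cite{BHMV}. With $Q=q^L$, every sequence obtained has the form $AQ^k+A'$. Two such sequences compare in a fixed way for all large $k$.

Let $i(k)$ be the left endpoints of the pieces in one family. By Lemma \ref{size} there is a constant $t$ such that, for $n\in[Q^k,Q^{k+1})$ and $k$ large, all $i<i(k-t)$ satisfy $\lambda(i)+1<n$ and no $i\ge i(k+t)$ does. The pieces between $i(k-t)$ and $i(k+t)$ form a fixed finite list of family members, with indices differing from $k$ by constants. By (\ref{count}), $\tau(n)$ is $i(k-t)$ plus one term for each piece in this list. That term is $\min(\max(n-\alpha,0),\beta-\alpha+1)$ or $\mu\,[n>\gamma]$. Cutting $[Q^k,Q^{k+1})$ at the thresholds of these terms gives the result.
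\end{proof}

\section{Automatic Words Without Recurrence}\label{automatic}

We now drop uniform recurrence. Let $N_n$ be the set of least elements of the classes of $\sim_n$, so that $|N_n|=\sigma(n)$. The following is the analogue for permutations of the main observation in \cite{GSS}.

\begin{proposition}\label{blocks}
If $\w$ is aperiodic and $\rho_\w(n)=O(n)$, then $N_n$ is a union of $O(1)$ intervals.
\end{proposition}
\begin{proof}
Let $n$ be large and $m=\lfloor n/5\rfloor$. Partition $\N$ into consecutive intervals of $m$ elements. If one of them meets $N_n$, then the preceding one, if any, lies in $N_{2n}$. Since $\sigma(2n)=O(n)$ by Proposition \ref{bound}, only $O(1)$ intervals $J$ of the partition meet $N_n$.

Say that $\delta$ \emph{links} $I$ to $I'$ if $i\sim_n i-\delta$ for some $i\in I$ with $i-\delta\in I'$. We first cover $N_n$ by $O(1)$ intervals, each inside some $J$, such that at most two values of $\delta$ link any one of them to any other or to itself.

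The \emph{core} $z_J=\w[\max J,\min J+n)$ has length more than $4m$, and lies inside $\w[i,i+n)$ for all $i\in J$. If $\delta\ne\delta'$ link $J$ to $J'$, then $z_J$ occurs at $\max J-\delta$ and at $\max J-\delta'$. So $|\delta-\delta'|<2m$ is a period of $z_J$. If $z_J$ has no period less than $2m$, put $J$ in the cover.

Otherwise let $p$ be the least period of $z_J$. It divides all periods less than $2m$. Let $[r,r')$ be the maximal interval of period $p$ containing the core, and split $J$ into
$$J_1=\{i<r\},\qquad J_2=\{i\ge r,\ i+n>r'\},\qquad J_3=\{i\ge r,\ i+n\le r'\}.$$
If $\delta,\delta'$ link $J_1$ to $J'$, the two occurrences of $z_J$ overlap in more than $p$ letters. They therefore lie in the same maximal interval of period $p$. Its left end is both $r-\delta$ and $r-\delta'$, so $\delta=\delta'$. The same argument with right ends applies to $J_2$. Put $J_1$ and $J_2$ in the cover.

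If $i-p$ and $i+p$ are in $J_3$, then $i\sim_n i-p$. Indeed, the letters agree, and we can compare $s<t$ in $[i,i+n]$ as follows. If $p\nmid t-s$, the comparison is decided by the distinct words $\w[s,s+p)$ and $\w[t,t+p)$, which also occur at $s-p$ and $t-p$. If $p\mid t-s$, both $(s,t)$ and $(s-p,t-p)$ are ordered like $(r'-t+s,r')$. So it is enough to put the first $p$ and the last $p$ elements of $J_3$ in the cover.

Suppose that one of these two intervals is linked to a member $I'\subseteq J'$ of the cover. Then $z_{J'}$ also has least period $p$, and $I'$ meets $J'_3$, so $|I'|\le p$. The linking values are congruent modulo $p$ and differ by less than $2p$. Hence there are at most two, and the cover is as required.

Next, for $I$ in the cover and $\delta>0$, the set $\{i\in I:i\ge\delta,\ i\sim_n i-\delta\}$ is an interval. To see this, let $i<i'$ belong to it. Then $\w[i,i'+n)=\w[i-\delta,i'+n-\delta)$. By Lemma \ref{slide}(a) and $i'\sim_n i'-\delta$, no $p\le n$ is critical for this word and its two continuations. So $i''\sim_n i''-\delta$ for all $i''\in[i,i']$.

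Finally, every $i\notin N_n$ is equivalent to a smaller element of $N_n$. So $I\setminus N_n$ is the union of the above intervals over the $O(1)$ positive $\delta$ that link $I$ to a member of the cover.
\end{proof}

\begin{theorem}\label{sync}
If $\w$ is aperiodic and $q$-automatic, and is either binary or uniformly recurrent, then $\tau_\w$ is $q$-synchronized.
\end{theorem}
\begin{proof}
Automatic words have linear factor complexity \cite{Cob}, and the relation $i\in N_n$ is first-order definable. As in \cite{GSS}, we can quantify over the endpoints of the boundedly many maximal intervals of $N_n$ and add their lengths. So $\sigma$ is $q$-synchronized for every aperiodic $q$-automatic word. Now apply (\ref{binary}) or Lemma \ref{merge}.
\end{proof}

The next example shows that the hypothesis cannot be dropped. Since the functions in Corollary \ref{uniform} are synchronized, it also shows that uniform recurrence is needed there.

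\begin{theorem}
There is an aperiodic $2$-automatic word over $0<1<2$ whose permutation complexity is not $2$-synchronized.
\end{theorem}
\begin{proof}
For each \emph{scale} $k\ge1$ put $M=16^k$, and for $0\le h\le2k$ put
$$s_h=4^h,\qquad t_h=2M+4^h+[h\text{ even}].$$
Let $\w$ have the letter $1$ at the positions $4M+s_h$, $12M+s_h$ and $12M+t_h$, the letter $2$ at the positions $4M+t_h$, and $0$ elsewhere. These sets of positions are regular in base $2$. Let $\w'$ be the binary word obtained by changing each $2$ to $1$.

The distances between consecutive non-zero letters, which we call \emph{gaps}, have the forms $3\cdot4^h$, $3\cdot4^h\pm1$, $M+2$, $5M$ and $49M$. For each scale, the gap $5M$ occurs exactly once and the gap $M+2$ exactly twice. All gaps are at least $2$, so in both words $s+1\prec s$ exactly when the letter at $s$ is non-zero. Hence a subpermutation at $[i,i+n]$, in either word, determines $z=\w'[i,i+n)$. We count subpermutations separately for each $z$.

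Fix $k\ge2$ and $n=2M$. Call $i$ \emph{affected} if $\pi_\w[i,i+n]\ne\pi_{\w'}[i,i+n]$. In that case some two shifts in $[i,i+n]$ are ordered differently in the two words. Their first mismatch in $\w$ is between a $1$ and a $2$ at distance at most $n$, whose positions are also ordered differently. A $2$ of scale larger than $k$ is more than $n$ away from every $1$. This leaves two cases.

\textbf{Case 1:} the $2$ has scale less than $k$. Then $i\le7M/16+1$, so $z$ contains the gap $5M/16$ and occurs only at $i$. It contributes one subpermutation to each word.

\textbf{Case 2:} the $2$ has scale $k$. The two positions are then $4M+s_{h'}$ and $4M+t_h$, and their distance is at most $n$ only if $h<h'$, or $h=h'$ is odd. In $\w$ the second shift is the larger. In $\w'$ the larger shift is the one followed by the shorter gap. This is the second if $h<h'$, and the first if $h=h'$ is odd. So $h=h'$ is odd, and the distance is exactly $n$. Going back from this pair to the preceding mismatch shows that the affected positions in this case are exactly
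$$i=4M+s_h-r,\qquad h\text{ odd},\quad 0\le r<t_h-t_{h-1}=3\cdot4^{h-1}-1.$$
For such an $i$, the word $z$ contains the gap $M+2$, so it occurs exactly at $i$ and $i+8M$. The two subpermutations of $\w'$ there are equal. Indeed, the comparisons for $i$ are decided inside $\w'[4M,9M+2)$, which is repeated $8M$ places later. Since $i+8M$ is not affected, $z$ contributes two subpermutations to $\w$ and one to $\w'$.

All other words $z$ contribute equally to both. Therefore
$$\tau_\w(2M+1)-\tau_{\w'}(2M+1)=\sum_{j=0}^{k-1}(3\cdot16^j-1)=\frac{16^k-1}{5}-k.$$
By Theorem \ref{sync}, $\tau_{\w'}$ is $2$-synchronized. If $\tau_\w$ were too, the set $\{(16^k,k):k\ge2\}$ would be recognized in base $2$. This contradicts the pumping lemma.
\end{proof}

\section{Two Explicit Computations}\label{explicit}

For a particular word it is quicker to use right special factors. Let $\w$ be binary, aperiodic and uniformly recurrent. Let $X$ be the closure of its set of shifts. All elements of $X$ are aperiodic. A \emph{continuation} of $w$ is a word $y$ with $wy\in X$.

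For a right special $w$, let $y^-(w)$ be its largest continuation beginning with $0$, and $y^+(w)$ its smallest continuation beginning with $1$. Criticality for $w$ will refer to $(w,y^-(w),y^+(w))$. Put
$$a(w)=a(w,y^-(w),y^+(w)),\qquad d(w)=|w|-a(w).$$

\begin{lemma}\label{depth}
For $n\ge1$, $\tau(n+1)-\tau(n)$ is the number of right special factors $w$ with $d(w)=n$.
\end{lemma}
\begin{proof}
The map $W_n$ is locally constant on $X$, so it takes $\sigma(n)$ values and its fibres are closed. By Lemma \ref{slide}(a) the fibres are lexicographic intervals of $X$. Hence $\sigma(n)-1$ is the number of pairs of adjacent elements of $X$ that lie in different fibres. The adjacent pairs are exactly the pairs $wy^-(w),wy^+(w)$. By Lemma \ref{slide}(b), $\sigma(n)=1+\#\{w:d(w)\le n\}$. Now use (\ref{binary}).
\end{proof}

An aperiodic image of a Sturmian word under a binary morphism is uniformly recurrent and has $\rho(n)=n+c$ for large $n$ (see \cite{BR}). So the next theorem proves the conjecture of Borchert and Rampersad.

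\begin{theorem}
Let $\w$ be a uniformly recurrent binary word with $\rho_\w(n)=n+c$ for all large $n$. Then there is $c'$ such that $\tau_\w(n)=n+c'$ for all large $n$.
\end{theorem}
\begin{proof}
There is $L_0\ge1$ such that for each $L\ge L_0$ there is exactly one right special factor $w_L$ of length $L$. It is a suffix of $w_{L+1}$. As $L$ grows, $y^-(w_L)$ can only decrease and $y^+(w_L)$ can only increase, so $a(w_L)$ is non-decreasing. We show that $a(w_L)<L_0$. Then $a(w_L)$ is eventually constant, and Lemma \ref{depth} completes the proof.

Put $w=w_{L_0}$. After an occurrence of $w$, the next letter $t$ determines the word $g(t)$ read up to the end of the next occurrence of $w$. The morphism $g$ preserves the order, since $g(t)$ begins with $t$. The continuations of $w$ are the words $g(y)$, where $y$ ranges over a shift-invariant set $Y$ of aperiodic binary words.

If $u$ and $u'$ are right special in $Y$ and have equal length, then $wg(u)$ and $wg(u')$ are right special in $\w$. One is then a suffix of the other, and cutting at the occurrences of $w$ gives $u=u'$. So $Y$ has at most $n+1$ factors of length $n$. It therefore consists of Sturmian words with a common set of factors.

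Suppose that $p$ is critical for $w_L$ and $o_p(w_L)\ge L_0$. Let $v$ be the suffix of $w_L$ of length $p$. Then $w_L$ ends both with $wv$ and with $w$. So $v=g(v')$ and $y^\pm(w_L)=g(y^\pm)$, where $v'y^\pm\in Y$ and $y^-<v'^\infty<y^+$. By Lemma \ref{slide}, the Sturmian factor $v'$ carries two subpermutations of length $|v'|+1$. This contradicts Makarov's equality $\tau(n+1)=n+1=\rho(n)$ for Sturmian words \cite{Mak09}.
\end{proof}

Finally, let $T_b$ be the word whose $i$-th letter is the sum of the base-$b$ digits of $i$, modulo $2$. It is periodic for odd $b$. For even $b$ it is generated by
$$\varphi(0)=(01)^{b/2},\qquad\varphi(1)=(10)^{b/2},$$
and $T_2=T$. The proof below also gives (\ref{TM}).

\begin{theorem}
Let $b\ge4$ be even, and let $Q=b^j$ with $j\ge0$. Then
$$\frac{\tau_{T_b}(n+1)}{2}=\begin{cases}
n+(3b-2)Q&\text{if }(2b+2)Q\le n<(b^2-b+2)Q,\\
2n-(b-2)^2Q&\text{if }(b^2-b+2)Q\le n<(2b^2-3b+2)Q,\\
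n+(b^2+b-2)Q&\text{if }(2b^2-3b+2)Q\le n<(2b^2-b+2)Q,\\
n+(b^2+b)Q&\text{if }(2b^2-b+2)Q\le n<2b^2Q,\\
n+(2b^2+b)Q&\text{if }2b^2Q\le n<(2b^2+2b)Q.
\end{cases}$$
\end{theorem}
\begin{proof}
We allow $b=2$ until the last step. The factors of $T_b$ are closed under complementation, which preserves $d$. Call a word \emph{alternating} if it avoids $00$ and $11$. A repeated letter occurs exactly at the junctions of blocks $\varphi(c)\varphi(\bar c)$. So $T_b$ avoids $000$ and $111$, and its maximal alternating factors are the words $\varphi(c)$ and $\varphi(cc)$. A non-alternating factor determines its position relative to the blocks.

\textbf{Right special factors.} The alternating right special factors are the alternating words of length at most $2b-1$. We give them \emph{level} $0$. Any other right special factor $w$ ends at the end of a block. It is therefore a suffix of $\varphi(w')$ for a unique $w'$ of length $\lceil|w|/b\rceil\ge2$, its \emph{parent}. The continuations of $w$ are the images of those of $w'$. Since $\varphi$ preserves the order, $w'$ is right special and $y^\pm(w)=\varphi(y^\pm(w'))$.

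Conversely, a right special factor of length at least $2$ ends in $01$ or $10$, and is the parent of $b$ words. Thus, apart from the empty word and the two letters, there are two right special factors for each triple $(k,\ell,L)$ with
$$k\ge0,\qquad2\le\ell\le2b-1,\qquad(\ell-1)b^k<L\le\ell b^k.$$
Here $k$ is the level, $L$ is the length, and $\ell$ is the length of the alternating ancestor.

\textbf{Level 0.} Let $w$ be alternating of length $\ell$, ending in $1$. Then $y^+$ begins with $(10)^t0$ for some $t$. For odd $p$, $v^\infty$ begins with $(10)^{t'}11$ for some $t'$, so it exceeds $y^+$. For even $p$ we have $v^\infty=(01)^\infty$. The word $y^-$ begins with $011$ if $\ell\le2b-2$, and with $00$ if $\ell=2b-1$. So no $p$ is critical in the first case, and exactly the even $p$ are critical in the second.

\textbf{From a parent to a child.} Let $w$ have parent $w'$, which we may assume ends in $01$. A multiple $p=bp'\le|w|$ is critical for $w$ exactly when $p'$ is critical for $w'$. We call it \emph{inherited}, and
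$$o_p(w)=\min(b\,o_{p'}(w'),\,|w|-p).$$

Now let $b\nmid p$. The word $y^+(w)$ begins with $(10)^{b/2}0$. The word $y^-(w)$ begins with $(01)^{b/2}$, and with $(01)^{b/2}1$ if $w'$ is not alternating. If $p<b$, then either $v^\infty=(10)^\infty>y^+$, or $v^\infty$ begins with $(01)^t00$ where $2t+1<b$, and so is less than $y^-$.

If $p>b$, then $v$ starts at an offset $r\in[1,b-1]$ in a block $\varphi(c)$. If the next block is also $\varphi(c)$, then $w'$ is not alternating and $v$ alternates for more than $b$ letters, so $p$ is not critical. If the next block is $\varphi(\bar c)$, then $v$ alternates for $b-r$ letters and then repeats $\bar c$. In this case $p$ is critical exactly when $v$ begins with $c$, that is, when $r$ is even. We call such a $p$ \emph{new}. Its overlap is $\min(H,|w|-p)$, where
$$H=\begin{cases}0&\text{if }c=0,\\ b&\text{if $c=1$ and the preceding block is $\varphi(1)$},\\ r&\text{otherwise}.\end{cases}$$

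For $b=2$ there are no new periods. For $b\ge4$, the last four letters of a right special factor alternate, or all its letters if it is shorter. So the least new period is $b+2$, with $H=0$. The least with $H>0$ is $2b+2$, with $H=b-2$. The value $H=b$ requires the factor $110$ in $w'$. It thus occurs only from level $2$ on, when $w'$ ends with a suffix of $\varphi(010)$, and its least period is $2b^2-b+2$. Each of these periods is present as soon as $w$ is long enough, and they dominate all other new periods. After $j$ further generations, a pair $(p,H)$ becomes $(b^jp,b^jH)$.

\textbf{Counting.} If $\ell=2b-1$, the inherited period $2b^k$ has overlap $L-2b^k$, and no other period inherited from level $0$ does better. Periods that were new at some level have overlap at most $b^k$, which is smaller when $b\ge4$. So $d(w)=2b^k$ for these $2b^k$ words of level $k$.

For $b=2$, the other non-empty right special factors have $a(w)=-1$, and there are two of each length. The empty word has $d=1$, giving $\tau(2)=2$. Hence $\tau_T(n+1)-\tau_T(n)=2+\sum_k2^k[n=2^k]$ for $n\ge2$, which gives (\ref{TM}).

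Let $b\ge4$. If $b<\ell\le2b-2$, then $a(w)=-1$ at level $0$, and $a(w)=(b-2)b^{k-1}$ at level $k\ge1$. The words with $\ell\le b$, together with the letters, number two for each length $L\ge1$. For them, $a(w)$ is the maximum of $-1$ and the numbers $\min(H,L-p)$, where $(p,H)$ runs through
$$(b+2,\,0),\qquad\bigl((2b+2)b^j,\,(b-2)b^j\bigr),\qquad\bigl((2b^2-b+2)b^j,\,b^{j+1}\bigr)\qquad(j\ge0).$$
Ordered by $p$, these pairs have increasing $H$. So as $L$ grows, $L-a(w)$ takes every value $n\ge2$ once, and takes the value $p$ a further $H-H'$ times. Here $H'$ belongs to the preceding pair, and $H'=-1$ for the first pair.

Lemma \ref{depth} now gives, for $n\ge2$,
\begin{align*}
\tfrac12\bigl(\tau(n+1)-\tau(n)\bigr)={}&1+[n=b+2]+(b-2)[n=2b+2]+[b+2\le n\le2b-1]\\
&+\sum_{j\ge0}\Bigl(b^j[n=2b^j]+\bigl[(b^2-b+2)b^j<n\le(2b^2-3b+2)b^j\bigr]\\
&\qquad+2b^j[n=(2b^2-b+2)b^j]+(b-3)b^{j+1}[n=(2b+2)b^{j+1}]\Bigr).
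\end{align*}
Summing from $\tau(2)=2$ gives $\tau(2b+3)=10b$, which is the first line of the statement at $j=0$ and $n=2b+2$. Continuing the sum gives the remaining values by induction on $j$.
\end{proof}

\section{Conclusion}

Theorem \ref{main} gives an exact and computable formula for the permutation complexity of every aperiodic uniformly recurrent morphic word. Among automatic words, synchronization holds for all binary words and can fail over three letters.

We have not found an exact formula for morphic words that are neither uniformly recurrent nor automatic. For those generated by a binary morphism, Corollary \ref{growth} gives only the order of growth. Since that order can be $n\log\log n$, $n\log n$ or $n^2$, a formula for them would need a different shape from (\ref{formula}). It would also be interesting to know the best constant in Proposition \ref{bound}.

\end{document}
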